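# A Microwave Shield for Bosonic Molecules That Holds in Collisions of Any Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Microwave shielding has made Bose gases of polar molecules long-lived. Its theory rests on few-body calculations, although the forces between shielded molecules are not additive. Here we introduce a shield whose stability can be proved for the whole gas. Two resonant fields drive the rotational ladder $J=0\to1\to2$. They cancel the first-order dipolar interaction exactly, need no static field, and remove the beat-frequency collisions that limit double microwave shielding. Within the rotating-wave approximation, the exact $N$-molecule potential is positive in every configuration, so it binds no cluster of any size. At low energy, a gap independent of $N$ separates it from all other potentials. For a sample whose total energy is small compared with this gap, collisional losses of all orders remain small for times of order $\exp(c\Lambda/\ln\Lambda)$. The parameter $\Lambda$ measures adiabaticity, and the constants depend neither on $N$ nor on the short-range chemistry. The lifetime bound is asymptotic and does not provide a numerical loss coefficient.

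## Introduction

Polar molecules are usually lost when they meet at short range. Microwave dressing prevents this by creating a repulsive barrier [1]. Bigagli *et al.* showed that the method works in a bosonic gas, reducing the two-body loss of NaCs by more than a factor of 200 [2]. Their single circularly polarized field leaves an attractive tail, whose bound states were later found to cause three-body recombination [3].

Double microwave shielding cancels this tail with a second field on the same transition [4]. It enabled Bose-Einstein condensation [5] and has suppressed two- and three-body loss by factors above $10^4$ and $10^3$ [6]. Calculated two-body coefficients reach $10^{-18}$ cm³/s [7]. The residual loss comes mainly from collisions that exchange photons between the fields and release energy at their beat frequency [4]. This channel can be avoided by combining microwaves with a static field, as in the original cancellation scheme of Gorshkov *et al.* [8] and in recent Förster-resonance schemes [9]. Dressing only the $J=1\to2$ transition also avoids it, but weakens the tail without cancelling it [10].

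Much less is known beyond two molecules. Nonadditive forces can be comparable to the shielding interaction itself [11,12]. Gorshkov *et al.* argued qualitatively that their barrier survives three-body collisions [8], and Yang and Karman noted that the total interaction in the top dressed channel is positive at second order [12]. To our knowledge, no shield has been shown to suppress collisional losses of all orders in a gas.

Here we establish this for a new dressing scheme that uses microwaves alone. We prove repulsion to all orders in the interaction, a gap independent of molecule number, and a nearly exponential bound on the total loss. The advance over Refs. [2–12] lies in the scheme and in the range of processes controlled. We do not claim a two-body coefficient below that of Ref. [7].

## Shielding

Consider rigid rotors with mass $M$, dipole moment $d$ and rotational constant $B$. A $\sigma^+$ field at frequency $2B/\hbar$ drives $|J,m_J\rangle=|0,0\rangle\leftrightarrow|1,1\rangle$ with Rabi frequency $\Omega$. A $\pi$ field at $4B/\hbar$ drives $|1,1\rangle\leftrightarrow|2,1\rangle$ with Rabi frequency $\sqrt{5/6}\,\Omega$. We use the rotating-wave approximation, which requires $\hbar\Omega\ll B$, and treat nuclear spins as spectators.

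Each field addresses its own transition, so the rotating-frame Hamiltonian is time independent, including the interactions. It closes on the nine states with $J\le2$. The $\pi$ field also couples $|1,0\rangle$ to $|2,0\rangle$ and $|1,-1\rangle$ to $|2,-1\rangle$. In units of $\hbar\Omega/2$, the dressed energies are

$$\pm\sqrt{11/6},\quad \pm\sqrt{10/9},\quad \pm\sqrt{5/6},\quad 0,\ 0,\ 0 .$$

The highest state and its distance from the next level are

$$|s\rangle=\sqrt{\tfrac3{11}}\,|0,0\rangle+\sqrt{\tfrac12}\,|1,1\rangle+\sqrt{\tfrac5{22}}\,|2,1\rangle,\qquad \delta\simeq0.150\,\hbar\Omega . \tag{1}$$

This state is reached adiabatically from $|0,0\rangle$ by turning on both fields with blue detunings and then removing the detunings.

A molecule in $|s\rangle$ carries a rotating dipole at the first frequency and a linearly oscillating dipole at the second. Their interactions cancel. With $C_3=d^2/4\pi\epsilon_0$ and $\theta$ the polar angle of the intermolecular axis,

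$$\langle ss|V_{12}|ss\rangle=\frac{2C_3}{r^3}\Big(\frac1{44}-\frac12\cdot\frac1{22}\Big)(1-3\cos^2\theta)=0 . \tag{2}$$

The natural length and the adiabaticity parameter are

$$\ell=(C_3/\delta)^{1/3},\qquad \Lambda=\ell\sqrt{2M\delta}/\hbar\;\propto\;M^{1/2}d^{2/3}\Omega^{1/6}.$$

For NaCs ($d=4.6$ D), the fields lie at 3.47 and 6.94 GHz. At $\Omega/2\pi=20$ MHz one finds $\delta/k_B=144$ μK, $\ell=102$ nm and $\Lambda=31$.

For any number $N$ of molecules, every other threshold lies at least $\delta$ below that of $\Phi=|s\cdots s\rangle$. Double microwave shielding has no such gap. With beat frequency $\nu$ and another dressed level at distance $\delta'$, it has thresholds at $m\hbar\nu-k\delta'$ for integer $m$ and $1\le k\le N$. By Dirichlet's approximation theorem, one of them lies within $\hbar\nu/(N+1)$ of the entrance threshold. These near-degeneracies need not cause large loss, but their absence in the ladder is what permits the results below.

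## Many-Body Barrier

Let $H_0$ be the sum of the single-molecule dressed Hamiltonians, shifted so that $H_0\Phi=0$. Let $V(x)=\sum_{i<j}V_{ij}$ be the interaction at positions $x\in\mathbb R^{3N}$. The shielded potential $U(x)$ is the highest eigenvalue of $H_0+V(x)$ and contains all nonadditive forces. Throughout, $c$ and $C$ denote positive numerical constants, independent of $N$ and of all physical parameters.

**Theorem 1.** *For every $N\ge2$ and every configuration of distinct positions, $U>0$ and*

$$U\big(U+19\,\delta+C\sqrt S\big)\ge S,\qquad S:=\|V\Phi\|^2\ge\frac{C_3^2}{22}\sum_{i<j}r_{ij}^{-6}. \tag{3}$$

*Wherever $U\le c\delta$, all other eigenvalues of $H_0+V$ are at most $-\delta/2$.*

Since $U$ is positive, it supports no dimer, trimer or larger cluster into which molecules could recombine. It diverges when any two molecules approach, however the others are arranged. No conical intersection or narrow avoided crossing is accessible at low energy.

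For two molecules the bound is fully explicit:

$$U\Big(U+\sqrt{\tfrac{11}6}\,\hbar\Omega+\frac{2C_3}{r^3}\Big)\ge\frac{14}{165}\frac{C_3^2}{r^6}. \tag{4}$$

For the NaCs parameters above, $U/k_B$ exceeds 1.2 μK at 100 nm and 33 μK at 50 nm, in every direction.

## Inelastic Collisions

A barrier alone does not ensure stability, because motion drives transitions to lower dressed states. We therefore study the full dynamics under

$$H=\sum_i\frac{\mathbf p_i^2}{2M}+w(x)+H_0+V(x).$$

Here $w$ is a state-independent harmonic trap, which may vanish. We require its frequencies to satisfy

$$N\sum_{a=x,y,z}\big(\Lambda\hbar\omega_a/2\delta\big)^2\le1 . \tag{5}$$

In the example above, a 100 Hz trap meets this condition up to $N=10^6$.

We assume only that the evolution never increases the norm and that it is generated by $H$ wherever all $r_{ij}>\ell$. Arbitrary forces and absorption may act at shorter distances.

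Call the sample *intact* if a position measurement finds all $N$ molecules, with all $r_{ij}>\ell$ and $w\le\delta/36$, and a subsequent momentum measurement finds a total kinetic energy of at most $\delta/36$. Let $P_{\rm loss}(t)$ be the probability that the sample is not intact. Any change of dressed state releases at least $\delta$, so a single inelastic event anywhere in the gas counts as loss.

**Theorem 2.** *Let $N\ge2$ and $\Lambda\ge2$, assume (5), and put*

$$\eta(t)=C\,(1+\delta t/\hbar)\exp(-c\Lambda/\ln\Lambda). \tag{6}$$

*There is a subspace $\mathcal S$ of shielded many-body states with the following properties, for any short-range dynamics.*

*(a) Every normalized state in $\mathcal S$ has $P_{\rm loss}(t)\le\eta(t)$.*

*(b) Up to an error $\eta(t)$ in norm, these states evolve within $\mathcal S$ under a self-adjoint Hamiltonian $\tilde H$. It has no spectrum in $[-\delta/8,0)$, with or without the trap.*

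*(c) A gas prepared in any normalized state $\varphi(x)\Phi$ satisfies*

$$P_{\rm loss}(t)\le C\mathcal E/\delta+\eta(t),$$

*where $\mathcal E$ is the mean of the total kinetic energy plus $w+U$ in the state $\varphi$.*

Part (a) covers tunneling and nonadiabatic transitions in collisions of every order. Part (b) shows that nonadiabatic corrections do not create bound clusters below threshold. In part (c), the first term is a preparation error that does not grow with time. The bounds extend to statistical mixtures by linearity.

Exact tuning is not required. Static errors in polarization, detuning or Rabi frequency add a time-independent operator $y$ to each molecule. If $\|y\|\le c\delta/\sqrt N$, part (a) still holds, and part (c) gains a term $CN\|y\|^2/\delta^2$. This includes a small deliberate dipolar interaction, although weakly bound clusters are then no longer excluded.

Exponentially accurate Born-Oppenheimer theory and almost invariant subspaces are well established at fixed particle number [13]. Related lifetime bounds exist for gapped lattice systems [14]. The additional difficulty here is to obtain constants independent of $N$ for freely moving particles with singular, long-range forces.

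## Outlook

Placing the two dressing fields on different rotational transitions gives a time-independent shield whose highest state has no first-order interaction. This leads to a positive, gapped many-body potential and to a single bound on all collisional losses.

The result has three limitations. First, the constants in Theorem 2 are not optimized, and the proof is too conservative to certify a lifetime at $\Lambda=31$. For a given species, $\hbar\Omega\ll B$ also limits $\Lambda$. Second, the theorem concerns samples whose *total* energy is small compared with $\delta$, so it is not a statement about the thermodynamic limit. Third, it omits one-body loss from microwave noise and trapping light.

A coupled-channel calculation is needed to compare the ladder with optimized double shielding at equal power. Detunings could be used in that calculation to optimize the gap, which is only $0.15\,\hbar\Omega$ on resonance.

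## Methods

We use units $\delta=\ell=1$, measure time in $\hbar/\delta$, and set $\varepsilon=1/\Lambda$. Then $H=p^2+w+H_0+V$, with $p=-i\varepsilon\nabla$ on $\mathbb R^{3N}$. Condition (5) reads $w=\sum_\mu\kappa_\mu x_\mu^2$ with $\sum_\mu\kappa_\mu\le1$. Define

$$q_i=1-|s\rangle\langle s|_i,\qquad Q=1+\sum_iq_i,\qquad Z=\sum_{i<j}r_{ij}^{-6}.$$

The operators $H_0$ and $Q$ commute, and the dressed spectrum gives

$$-9.1\,(Q-1)\le H_0\le-(Q-1). \tag{7}$$

We make all estimates without imposing exchange symmetry. The Hamiltonians commute with permutations, so the results restrict to bosons.

**Pair matrix elements.** Let $\mathbf D_J$ be the part of the unit dipole vector that lowers $J+1$ to $J$, and let $T=1-3\hat{\mathbf r}\hat{\mathbf r}$. The resonant interaction is $V_{12}=W/r^3$, with

$$W=\sum_{J=0,1}\sum_{a,b}T_{ab}\big(D_{J,a}^\dagger\otimes D_{J,b}+D_{J,a}\otimes D_{J,b}^\dagger\big).$$

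The squared transition dipoles that enter are:

- $1/3$ between $|0,0\rangle$ and each $|1,m\rangle$;
- $2/5$, $1/5$ and $1/15$ between $|1,1\rangle$ and $|2,2\rangle$, $|2,1\rangle$ and $|2,0\rangle$;
- $1/5$ between $|1,0\rangle$ and $|2,1\rangle$.

The corresponding raising amplitudes are positive in the Condon-Shortley convention. Thus $\langle s|\mathbf D_0|s\rangle$ is circular with squared length $1/22$, and $\langle s|\mathbf D_1|s\rangle$ lies along $z$ with squared length $1/44$. In spherical components, $T_{00}=1-3\cos^2\theta$ and $T_{++}=-T_{00}/2$. This proves (2).

Put $u_0=T_{00}^2$, $u_1=|T_{0\pm}|^2$ and $u_2=|T_{+-}|^2$. Then

$$\tfrac32u_0+4u_1+2u_2=\operatorname{tr}T^2=6. \tag{8}$$

The four terms of $W|ss\rangle$ lie in different $(J_1,J_2)$ sectors, so

$$\|W|ss\rangle\|^2=\tfrac1{33}\big(\tfrac14u_0+u_1+u_2\big)+\tfrac1{22}\big(\tfrac3{10}u_0+\tfrac23u_1+\tfrac1{15}u_2\big)=\frac{14u_0+40u_1+22u_2}{660}\ge\frac{14}{165}. \tag{9}$$

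Now project molecule 2 onto $|s\rangle$. The remaining vector has squared components $u_0/528$ on $|0,0\rangle$, zero on $|1,1\rangle$, $9u_1/968$ on $|1,0\rangle$ and $u_2/242$ on $|1,-1\rangle$. Its weight in $J=2$ is $(u_0/5+7u_1/15)/88$. Subtracting twice the sum of these weights from (9), and using (8), gives

$$\|q_1q_2W|ss\rangle\|^2=\tfrac{17}{1320}u_0+\tfrac{19}{605}u_1+\tfrac{91}{3630}u_2\ge\tfrac{57}{1210}>\tfrac1{22}. \tag{10}$$

**Many-body potential.** Let $m_i=\sum_{j\ne i}\langle V_{ij}\rangle_j$, where $\langle\cdot\rangle_j$ is the partial expectation in $|s\rangle_j$. By (2), $\langle s|m_i|s\rangle=0$. Components of $V\Phi$ in which different sets of molecules have left $|s\rangle$ are orthogonal. Hence (10) gives

$$S\ge\sum_i\|m_i|s\rangle\|^2+Z/22. \tag{11}$$

Each $m_i$ has the form $\sum_J\mathbf E_J\cdot\mathbf D_J^\dagger+\text{h.c.}$ The real-linear map $(\mathbf E_0,\mathbf E_1)\mapsto m_i|s\rangle$ is injective: the $J=2$ component determines $\mathbf E_1$, and the $J=1$ component then determines $\mathbf E_0$. Therefore $\|m_i\|\le C\|m_i|s\rangle\|$.

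Write $V=\sum_im_i+\sum_{i<j}V^\circ_{ij}$, where $V^\circ_{ij}=V_{ij}-\langle V_{ij}\rangle_i-\langle V_{ij}\rangle_j$. Both partial expectations of $V^\circ_{ij}$ vanish, and (11) gives

$$\sum_i\|m_i\|^2+\sum_{i<j}\|V^\circ_{ij}\|^2\le CS.$$

Any operator with $\langle X\rangle_i=0$ obeys $X=q_iX+(1-q_i)Xq_i$. For unit vectors $\phi,\psi$, this implies

$$|\langle\phi,m_i\psi\rangle|\le\|m_i\|\big(\|q_i\phi\|+\|q_i\psi\|\big),$$

$$|\langle\phi,V^\circ_{ij}\psi\rangle|\le\|V^\circ_{ij}\|\big(\|q_iq_j\phi\|+\|q_i\phi\|\|q_j\psi\|+\|q_j\phi\|\|q_i\psi\|+\|q_iq_j\psi\|\big).$$

If $Q\phi=k\phi$, then $\sum_i\|q_i\phi\|^2\le k$ and $\sum_{i<j}\|q_iq_j\phi\|^2\le k^2$. If also $Q\psi=k'\psi$, the Cauchy-Schwarz inequality yields $|\langle\phi,V\psi\rangle|\le C\sqrt S\,(k+k')$. Since $V$ changes $Q$ by at most two,

$$\|V\psi\|\le C\sqrt S\,\|Q\psi\|\quad\text{for all }\psi,\qquad \pm V\le C\sqrt S\,Q. \tag{12}$$

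The second bound follows from the first by operator monotonicity of the square root.

Compress $H_0+V$ to the orthonormal vectors $\Phi$ and $\xi=V\Phi/\sqrt S$. The first diagonal element is zero and the off-diagonal element is $\sqrt S$. Since $Q\le3$ on $\xi$, the second diagonal element is at least $-19-C\sqrt S$. The variational principle gives $U>0$ and (3), and in particular $U\ge c\min(S,\sqrt S)$.

On $\Phi^\perp$ we have $Q\ge2$. By (7) and (12), the quadratic form of $H_0+V$ there is at most $-(1-2C\sqrt S)(Q-1)$. Small $U$ implies small $S$, so the min-max principle gives the gap. This proves Theorem 1.

For $N=2$, the vector $\xi$ has odd $J_1+J_2$, so the drive has zero expectation in it. Thus $\langle\xi,H_0\xi\rangle=-\sqrt{11/6}\,\hbar\Omega$. Also $\|W\|\le2$, because $W$ is a compressed time average of the full dipolar coupling, which has norm 2. With (9), this proves (4).

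**Derivative bounds.** Set $\sigma=S+w$. Fix a numerical constant $\sigma_0<1/44$, small enough that the coefficient $C\sqrt S$ in (12) is at most $1/8$ when $\sigma\le2\sigma_0$. In this region $Z<1$, so all $r_{ij}>1$.

Let $\nu_i(R)$ count the other molecules within distance $R$ of molecule $i$. We claim that

$$\sum_i\nu_i(R)^2\le CR^6Z. \tag{13}$$

Tile space by cubes of side $R$. Suppose that the concentric cube of side $3R$ around one tile holds $\nu$ molecules. The tile contributes at most $\nu^3$ to the left side, and nothing if $\nu\le1$. For $\nu\ge2$, divide the large cube into $\lfloor(\nu/2)^{1/3}\rfloor^3$ equal cubes. At least $\nu/2$ pairs share a small cube and are within $CR\nu^{-1/3}$ of each other. They contribute at least $c\nu^3/R^6$ to $Z$. Each pair is counted at most 27 times, which proves (13).

Since $\sum_{j\ne i}r_{ij}^{-4}=\int_1^\infty4R^{-5}\nu_i(R)\,dR$, Minkowski's inequality and (13) give

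$$\sum_i\Big(\sum_{j\ne i}r_{ij}^{-4}\Big)^2\le CZ.$$

Let $|\nabla^kA|^2$ be the sum of the squared norms of all ordered $k$th partial derivatives of $A$. Each $V_{ij}$ is analytic and homogeneous, so its $k$th derivatives are bounded by $C^kk!\,r_{ij}^{-3-k}$. A nonzero derivative of $V$ involves at most two molecules. Derivatives involving two are controlled by $Z$, and those involving one by the last estimate. With Leibniz's rule for $S=\langle V\Phi,V\Phi\rangle$, we obtain on $\{\sigma\le2\sigma_0\}$

$$|\nabla^kV|+|\nabla^k\sigma|\le C^kk!\quad(k\ge1),\qquad|\Delta\sigma|\le C. \tag{14}$$

Here we used $|\nabla w|^2\le4w$, $|\nabla^2w|\le2$ and $\Delta w\le2$. The last bound also uses $\Delta V=0$, which holds because the dipolar kernel is harmonic.

**Auxiliary Hamiltonian.** We now cap the kinetic and potential energies so that the inelastic channels close. We will then show that low-energy states barely feel the caps.

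Let $n\ge2$ be an integer, chosen below, and let $h_n=\sum_{j\le n}1/j$. Following a standard construction [15], convolve the indicator of $[-\frac32,\frac32]$ with a fixed smooth even probability density on $[-\frac14,\frac14]$. Then convolve with the centered uniform densities of half-width $1/(4jh_n)$, for $j=1,\dots,n$. The resulting function $\chi$ takes values in $[0,1]$, equals 1 on $[-1,1]$, and vanishes outside $[-2,2]$. Placing one derivative on each of the first $j$ uniform densities gives

$$|\chi^{(j+l)}|\le C\,j!\,(4h_n)^j,\qquad 0\le j\le n,\quad 0\le l\le2. \tag{15}$$

With $p_0=1/6$ and $\zeta=\chi(\sigma/\sigma_0)$, define

$$K=p_0^2+\chi(|p|/p_0)(p^2-p_0^2),\qquad A=H_0+\zeta(V+w)+(1-\zeta)\sigma_0,\qquad\tilde H=K+A.$$

Then $\min(p^2,p_0^2)\le K\le\min(p^2,1/9)$.

Apply the proof of Theorem 1 to $H_0+\zeta V$, treating $\zeta\ge\frac12$ and $\zeta<\frac12$ separately. It shows that the highest eigenvalue of $A(x)$ is at least $v(x)=c\min(\sigma,\sigma_0)\le\frac14$. All other eigenvalues are at most $-\frac12$.

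Split any wave function as $\phi=\phi_++\phi_-$, where $\phi_+(x)$ is its component along the highest eigenvector of $A(x)$. The kinetic cross terms in $\langle\phi_+-\phi_-,\tilde H\phi\rangle$ sum to an imaginary number. Hence

$$\begin{aligned}\operatorname{Re}\langle\phi_+-\phi_-,\tilde H\phi\rangle&\ge\langle\phi_+,(K+v)\phi_+\rangle-\langle\phi_-,K\phi_-\rangle+\tfrac12\|\phi_-\|^2\\&\ge\tfrac12\langle\phi,K\phi\rangle+\langle\phi_+,v\phi_+\rangle+\tfrac14\|\phi_-\|^2 .\end{aligned} \tag{16}$$

The second line uses $\langle\phi,K\phi\rangle\le2\langle\phi_+,K\phi_+\rangle+2\langle\phi_-,K\phi_-\rangle$ and $K\le\frac18$.

Adding $b\in(0,\frac18]$ to $\tilde H$ adds $b(\|\phi_+\|^2-\|\phi_-\|^2)$ to (16). Thus $\|(\tilde H+b)\phi\|\ge b\|\phi\|$, and $\tilde H$ has no spectrum in $[-\frac18,0)$.

Let $\Theta$ be the projector onto either $\{|p|\le p_0/2\}$ or $\{\sigma\le\sigma_0/2\}$. In both cases, (16) gives $c(\|\phi\|^2-\|\Theta\phi\|^2)\le\|\phi\|\,\|\tilde H\phi\|$. Therefore $\|\phi\|\le\|\Theta\phi\|+C\|\tilde H\phi\|$. In addition, (7) and (12) give $\|(Q-1)\phi\|\le\|\tilde H\phi\|+\|\phi\|+\frac18\|Q\phi\|$. Together,

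$$\|Q\phi\|\le C_1\big(\|\Theta\phi\|+\|\tilde H\phi\|\big) \tag{17}$$

for a numerical constant $C_1\ge4$. Let $\Pi$ be the spectral projector of $\tilde H$ onto $[-E_*,E_*]$, with $E_*=1/(2C_1)$. Its range is $\mathcal S$.

**Localization.** Let $G_k$ be either the tensor $(p/p_0)^{\otimes k}$ or the function $g^k$, where $g=\min(\sigma/\sigma_0,1)$. For the matching projector, $\|\Theta G_k\|\le2^{-k}$. We claim that in both cases, for $k\le n$,

$$\|[\tilde H,G_k]\psi\|\le\sum_{j=1}^k\vartheta^j\,\|QG_{k-j}\psi\|,\qquad\vartheta=C\varepsilon n\ln n. \tag{18}$$

In the first case, only $A$ contributes to the commutator. Equations (14) and (15) and Faà di Bruno's formula give $|\nabla^j\zeta|\le j!(C\ln n)^j$. With (12), it follows that $\|(\nabla^jA)\psi\|\le j!(C\ln n)^j\|Q\psi\|$ for $1\le j\le n$. Leibniz's rule and $\binom kj j!\le n^j$ then give (18).

In the second case, only $K$ contributes, and

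$$[g^k,K]=\sum_{j=1}^k\binom kj\operatorname{ad}_g^j(K)\,g^{k-j},\qquad\operatorname{ad}_g(X)=[g,X].$$

We use the finite-propagation method of Ref. [16]. Write $K=p_0^2+\int F(\tau)\cos(\tau|p|)\,d\tau$. Integrating the Fourier integral for $F$ by parts $j$ and $j+2$ times, (15) gives $\int|\tau|^j|F|\,d\tau\le j!(C\ln n)^j$ for $1\le j\le n$.

In any dimension, the wave propagator $\cos(\tau|p|)$ has norm at most 1 and connects only points within distance $\varepsilon|\tau|$. By (14), $g$ has a numerical Lipschitz constant $L$. Partition configuration space by the value of $g$, using intervals of length $L\varepsilon|\tau|$. The propagator connects only equal or adjacent pieces. On two adjacent pieces, $g$ differs from a constant by at most $L\varepsilon|\tau|$. Summing the three block diagonals gives

$$\|\operatorname{ad}_g^j\cos(\tau|p|)\|\le3(2L\varepsilon|\tau|)^j.$$

Thus $\|\operatorname{ad}_g^jK\|\le j!(C\varepsilon\ln n)^j$, which proves (18).

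Set $a_k=\|QG_k\Pi\|$ and apply (17) to $G_k\Pi\psi$. Since $\|G_k\tilde H\Pi\|\le E_*a_k$, that term can be absorbed on the left, leaving

$$a_k\le2C_1\Big(2^{-k}+\sum_{j=1}^k\vartheta^ja_{k-j}\Big).$$

The absorption requires $a_k<\infty$, which is clear for $g^k$. For momenta it follows inductively: replace one derivative by a difference quotient, for which the same argument gives a bound uniform in the step size.

Choose $n=\lfloor c\Lambda/\ln\Lambda\rfloor$ with $c$ so small that $\vartheta\le1/(16C_1)$. We may assume $n\ge2$, since otherwise $\Lambda$ is bounded and the error estimates are trivial for large $C$. Induction gives $a_k\le4C_12^{-k}$ for all $k\le n$. For normalized $\psi\in\mathcal S$, it follows that

$$\|(1+p^2)\mathbb 1_{|p|\ge p_0}\psi\|+\|Q\,\mathbb 1_{\sigma\ge\sigma_0}\psi\|\le C2^{-n}. \tag{19}$$

Integration by parts also gives

$$\|\mathbb 1_{\sigma\ge\sigma_0}\,p\psi\|^2\le\langle p\psi,g^np\psi\rangle\le\|g^n\psi\|\|p^2\psi\|+L\varepsilon n\|g^{n-1}\psi\|\|p\psi\|\le C2^{-n}. \tag{20}$$

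**Lifetime.** For normalized $\psi\in\mathcal S$, the function $\zeta\psi$ is supported where all $r_{ij}>1$. The true generator therefore acts on it as $H$, and

$$(H\zeta-\zeta\tilde H)\psi=[p^2,\zeta]\psi+\zeta(p^2-K)\psi+\zeta(1-\zeta)(V+w-\sigma_0)\psi .$$

The first and third terms involve only $\sigma\ge\sigma_0$, and the second only $|p|\ge p_0$. By (14) and (15), $|\nabla\zeta|+|\Delta\zeta|\le C$. Equations (12), (19) and (20) thus bound the right side by $C2^{-n/2}$.

Let $\mathcal U(t)$ be the true evolution, a contraction semigroup. Since $e^{-i\tilde Ht}$ preserves $\mathcal S$, Duhamel's formula and $\|(1-\zeta)\Pi\|\le C2^{-n}$ give

$$\|\mathcal U(t)\psi-e^{-i\tilde Ht}\psi\|\le C(1+t)\,2^{-n/2}.$$

This completes part (b). The conditions $\sigma\le\sigma_0$ and $|p|\le p_0$ imply the two conditions for an intact sample. Applying (19) to $e^{-i\tilde Ht}\psi$ therefore proves part (a).

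For $\Psi=\varphi\Phi$, we use $H_0\Phi=0$, $K^2\le p^2$ and Theorem 1 to obtain

$$\|(1-\Pi)\Psi\|^2\le E_*^{-2}\|\tilde H\Psi\|^2\le C\langle\varphi,(p^2+\min(\sigma,\sigma_0))\varphi\rangle\le C\mathcal E .$$

As a function of the initial state, $P_{\rm loss}(t)$ is a nonnegative quadratic form bounded by the squared norm. Its value on $\Psi$ is thus at most twice its value on $\Pi\Psi$ plus $2\|(1-\Pi)\Psi\|^2$. This proves part (c) and Theorem 2.

**Static errors.** Subtract $\langle s|y|s\rangle$ from $y$, which changes only a global phase, and add $Y=\sum_iy_i$ to both $H$ and $\tilde H$. The one-body estimate leading to (12) gives $\|Y\phi\|\le C\sqrt N\|y\|\,\|Q\phi\|$. For $\sqrt N\|y\|\le c$, inequality (17) therefore holds with $2C_1$ in place of $C_1$. Since $Y$ commutes with $x$ and $p$, the localization and lifetime estimates are unchanged. The preparation estimate gains a term $C\|Y\Phi\|^2\le CN\|y\|^2$.
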